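\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

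\title{An explicit list of the finite monodromy groups of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list the finite monodromy groups of abelian varieties in every dimension $g$ and every residue characteristic, for all toric and abelian ranks. They are the subgroups of explicit groups built from Heisenberg groups by iterated wreath products. Such a list was known for $g\leq 2$. As an application we give a closed formula for the least integer $N(g)$ such that every abelian variety of dimension $g$, over a complete discretely valued field with algebraically closed residue field, becomes semi-stable over an extension of degree at most $N(g)$. The same integer is the optimal bound for the stable reduction of curves of genus $g$. Both results come from a structure theorem for the representations of ramification groups with rational character.
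\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\stepcounter{subsection}

\subsubsection{}
Let $A$ be an abelian variety over a field $K$ with a discrete valuation $v$. By Grothendieck's theorem \cite[Exp.~IX]{SGA7}, the maximal unramified extension of $K_v$ has a smallest extension over which $A$ is semi-stable. This extension is finite and Galois, and its group is the \emph{finite monodromy group} of $A$ at $v$. For elliptic curves these groups are the subgroups of $C_4$, $C_6$, $C_3\rtimes C_4$ and $\SL_2(\F_3)$, where $C_n$ denotes a cyclic group of order $n$, see \cite[\S 5.6]{Se72}. Silverberg and Zarhin \cite{SZ05} found the list for abelian surfaces, and its realization over number fields was completed by Chrétien and Matignon \cite{CM13}.

In higher dimension there is a criterion. A \emph{ramification group} at a prime $p$ is a finite group $P\rtimes\langle c\rangle$, where $P$ is a $p$-group and $c$ has order prime to $p$.

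\begin{defin}[\cite{SZ05}]
Let $t,a\geq 0$. A ramification group $G$ at $p$ is \emph{$(p,t,a)$-inertial} if it admits embeddings $G\hookrightarrow \GL_t(\Z)\times\Sp_{2a}(\Q_\ell)$, one for each prime $\ell\neq p$, whose first components coincide and whose second components have characteristic polynomials in $\Z[X]$ that do not depend on $\ell$.
\end{defin}

\begin{theo}[Silverberg--Zarhin, Philip]\label{theo:SZP}
If the residue characteristic is $p$ and the semi-stable reduction of $A$ has toric rank $t$ and abelian rank $a$, then the finite monodromy group is $(p,t,a)$-inertial \cite[Theorem~5.2]{SZ98}. Conversely, every $(p,t,a)$-inertial group arises in this way over some number field \cite[Theorem~1.2]{Ph25}.
\end{theo}

This allows one to test a given group. It does not produce the groups, and Philip points out in \cite{Ph25} that their list in dimension $g$ is unknown. Nor does it give their largest order, which is the optimal constant in the local semi-stable reduction theorem. The orders divide the Minkowski number $M(2g)$, see \cite{SZ98, Ph21}, but this number grows faster than any exponential in $g$. In this text we determine both the list and the largest order.

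\subsubsection{}
The list is made of groups that we call \emph{standard}. They are defined in Section~\ref{sec:standard} in three steps.

\begin{itemize}
\item A \emph{block} is a cyclic group of order prime to $p$, or a Heisenberg $p$-group extended by an element which acts diagonally on a sum of hermitian lines $\F_{q_1^2}\oplus\dots\oplus\F_{q_k^2}$. For $p=2$ one more family is needed for the toric part.
\item A \emph{tower} is obtained from a block by wreath products with additive groups of finite fields, followed by a cyclic permutation of order prime to $p$.
\item A \emph{standard group} is obtained from several towers by taking the product of their $p$-parts and the diagonal of their cyclic parts.
\end{itemize}

The parameters are integers and elements of finite fields. The order of a standard group and its \emph{weight} $(t,a)$ are given by elementary formulas in these parameters, and there are finitely many choices for each weight.

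\begin{theo}[Theorem~\ref{theo:list}]
A finite group is $(p,t,a)$-inertial if and only if it embeds in a standard group of weight $(t,a)$. The finite monodromy groups of abelian varieties of dimension $g$ in residue characteristic $p$ are exactly the subgroups of the standard groups of weight $(0,g)$.
\end{theo}

Theorem~\ref{theo:structure} describes the representations as well as the groups, and Example~\ref{ex:three} writes out the list for abelian threefolds. The list is exhaustive but not irredundant, since one standard group may embed in another. As in Theorem~\ref{theo:SZP}, the ground field is not prescribed.

Let $w(g)$ be the sum of the binary digits of $g$. Define $\kappa(g)$ by the first line that applies in
\[
\kappa(g)=\begin{cases}
45/8 & \text{if } g\equiv 2,3 \pmod 4 \text{ and } \lfloor g/4\rfloor \text{ has two adjacent binary digits } 1,\\
9/2 & \text{if } g \text{ has two adjacent binary digits } 1,\\
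15/4 & \text{if } g\equiv 2\pmod 4 \text{ and } g\neq 2,\\
3 & \text{otherwise,}
\end{cases}
\]
and set
\[
N(g)=\kappa(g)\,2^{4g-w(g)}.
\]

\begin{theo}[Theorem~\ref{theo:bound} and Proposition~\ref{prop:curves}]
The largest order of a finite monodromy group of an abelian variety of dimension $g\geq 1$ is $N(g)$. It is reached only in residue characteristic $2$. For $g\geq 2$ it is reached by the Jacobian of a smooth curve over $\overline{\F}_2((z))$.
\end{theo}

The first values of $N(g)$ are $24$, $384$, $4608$ and $98304$. For comparison, $M(4)=5760$ and $M(6)=2903040$.

\subsubsection{}
Several ideas in the proof are classical. The reduction to groups whose abelian normal subgroups are cyclic is the one used for $p$-groups by Roquette \cite{Ro58}, see also Ford \cite{Fo87}. Anisotropic symplectic modules occur in the work of Rigby \cite{Ri60} on primitive linear groups and in that of Koch \cite{Ko77} on primitive complex representations of local Galois groups. The rationality properties of ramification groups were studied by Serre \cite{Se60}, Fontaine \cite{Fo71} and Philip \cite{Ph25}, and the cyclic algebras that we meet already occur in Amitsur's paper \cite{Am55}.

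Two further points are needed to get a list in the exact dimension. The reduction must preserve the rational or symplectic structure, although it changes the character field. The induced group must then be placed in an explicit group which is still a ramification group. For curves, maximal wild monodromy was studied for particular families by Lehr and Matignon \cite{LM06} and in \cite{CM13}.

Section~\ref{sec:standard} constructs the standard groups and computes their weights. Section~\ref{sec:structure} proves the structure theorem. Section~\ref{sec:monodromy} deduces the list and the optimal bound, and ends with examples.

\section{The standard groups}\label{sec:standard}

We fix a prime $p$. Representations are complex and of finite dimension, and $\varphi$ is Euler's function. We first restate the definition of $(p,t,a)$-inertial groups in terms of characters, and then construct the groups of the list.

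\subsection{Toric and polarized representations}

\subsubsection{}
A representation of a finite group is \emph{toric} if it has a model over $\Q$. It is \emph{polarized} if its character has values in $\Q$ and it carries an invariant non-degenerate alternating form.

\begin{lem}\label{lem:inertial}
A ramification group $G$ is $(p,t,a)$-inertial if and only if it has a toric representation of dimension $t$ and a polarized representation of dimension $2a$ whose direct sum is faithful.
\end{lem}

\begin{proof}
The condition is clearly necessary. Conversely, a toric representation has a stable lattice. For $\ell\neq p$, the algebra $\Q_\ell[G]$ is a product of matrix algebras over commutative fields by \cite[Théorème~3]{Se60}. A polarized representation thus has a model over $\Q_\ell$. In the space of invariant alternating forms on this model, the non-degenerate ones make up a Zariski open set. It is non-empty over $\overline{\Q}_\ell$, so it has a point over $\Q_\ell$.
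\end{proof}

\subsubsection{}
We treat the two types together. Once a type is fixed, toric or polarized, the representations of that type are called \emph{admissible}. They are stable under direct sums, restriction and induction.

For an irreducible character $\chi$, let $[\chi]$ be the sum of its distinct Galois conjugates. Let $s(\chi)$ be the least positive integer such that $s(\chi)[\chi]$ is admissible. For the toric type it is the Schur index of $\chi$ over $\Q$. For the polarized type it is $2$ if $\chi$ is orthogonal, that is of Frobenius--Schur indicator $1$, and it is $1$ otherwise. The representations $s(\chi)[\chi]$ are called \emph{simple}. Every admissible representation is a direct sum of simple ones.

\subsection{The blocks}

\subsubsection{}\label{par:datum}
A \emph{Heisenberg datum} consists of an element $\lambda\in\F_p^\times$ and of $k\geq 0$ pairs $(q_i,\gamma_i)$, where $q_i>1$ is a power of $p$ and
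\[
\gamma_i\in\F_{q_i^2},\qquad \gamma_i^{q_i+1}=\lambda .
\]
We require that $\F_p(\gamma_i)=\F_{q_i^2}$ unless $q_i=2$. Put $q=q_1\cdots q_k$ and let $d$ be the order of $\lambda$.

Let $W=\bigoplus_i\F_{q_i^2}$. If $p$ is odd, choose non-zero $\varepsilon_i\in\F_{q_i^2}$ with $\varepsilon_i^{q_i}=-\varepsilon_i$ and give $W$ the symplectic form
\[
\sum_i\Tr_{\F_{q_i^2}/\F_p}(\varepsilon_i x_iy_i^{q_i}).
\]
If $p=2$, give $W$ the quadratic form $\sum_i\Tr_{\F_{q_i}/\F_2}(x_i^{q_i+1})$. Each of its summands has Arf invariant $1$.

Let $E$ be the extraspecial group of order $pq^2$ attached to this form, of exponent $p$ when $p$ is odd. For $k=0$ we take $E=C_p$. Its center $Z$ has order $p$ and $E/Z=W$. Multiplication by $(\gamma_i)$ scales the form by $\lambda$. It thus lifts to an automorphism of $E$ of order prime to $p$ which acts on $Z$ by $\lambda$. The automorphisms that are trivial on $Z$ and on $W$ are inner, so by the Schur--Zassenhaus theorem this lift is unique up to conjugation by $E$.

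\subsubsection{}
Let $G=E\rtimes\langle c\rangle$, where $c$ has order prime to $p$ and acts by this automorphism, and put $C_0=\langle c^d\rangle$. For each non-trivial character $\psi$ of $Z$ there is a unique irreducible representation $\theta_\psi$ of $E$ with central character $\psi$. It has dimension $q$ and its stabilizer in $G$ is $EC_0$. As $C_0$ has order prime to $p$, the representation $\theta_\psi$ has a unique extension $\hat\theta_\psi$ to $EC_0$ with trivial determinant on $C_0$, see \cite[Chapter~6]{Is76}. By Clifford theory, the irreducible characters of $G$ that are non-trivial on $Z$ are the
\[
\chi(\psi,\mu)=\Ind_{EC_0}^G(\hat\theta_\psi\otimes\mu),\qquad \mu\colon C_0\to\C^\times .
\]

\begin{prop}\label{prop:block}
Let $\chi=\chi(\psi,\mu)$, let $m$ be the order of $\mu$, and let $f$ be the order of $p$ in $(\Z/m\Z)^\times$.
\begin{itemize}
\item[$(i)$] The representation $[\chi]$ depends on $(\psi,\mu)$ only through $m$, and it has dimension $q(p-1)\varphi(m)$. It is faithful on $E$, and $c$ acts on it with order $\lcm(dm,\ord\gamma_1,\dots,\ord\gamma_k)$.
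\item[$(ii)$] If $p$ is odd, $\chi$ is orthogonal exactly when $m=1$ and $d$ is even. Its Schur index is $2$ if $m=2$ and $d$ is even, and otherwise it is $d/\gcd\big(d,(p^f-1)/m\big)$.
\item[$(iii)$] If $p=2$, $\chi$ is orthogonal exactly when $m=1$ and $k$ is even. Its Schur index is $2$ if $k$ and $f$ are both odd, and otherwise it is $1$.
\end{itemize}
\end{prop}

\begin{proof}
By uniqueness, the formation of $\hat\theta_\psi$ commutes with Galois conjugation and with conjugation by $c$. Hence $\chi(\psi,\mu)=\chi(\psi',\mu')$ if and only if $\mu'=\mu$ and $\psi'=\psi^{\lambda^j}$ for some $j$, and the Galois group acts through its action on the pair $(\psi,\mu)$. So $\chi$ has $(p-1)\varphi(m)/d$ conjugates, each of degree $dq$. A power $c^j$ acts trivially on $[\chi]$ if and only if it acts trivially on $E$ and $\mu(c^j)=1$. This gives $(i)$.

Let $p$ be odd. Put $L=\Q(\zeta_p)$ and let $\sigma$ be the automorphism $\zeta_p\mapsto\zeta_p^\lambda$. The character field of $\chi$ is $F=L^\sigma(\zeta_m)$. We realize the monomial representation $\theta=\theta_\psi$ on $L^q$. By uniqueness, $\hat\theta$ is also defined over $L$. The representations $x\mapsto\theta(cxc^{-1})$ and $\sigma\circ\theta$ have the same central character. There is thus a $\sigma$-semilinear bijection $\tau=A\sigma$ of $L^q$, with $A\in\GL_q(L)$, such that
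\[
\tau\theta(x)\tau^{-1}=\theta(cxc^{-1})\qquad (x\in E).
\]
By uniqueness again $\tau$ commutes with $\hat\theta(c^d)$, and by Schur's lemma $\tau^d=b\,\hat\theta(c^d)$ with $b\in L^\sigma$. Taking determinants shows that $b^q$ is a norm from $L$. So is $b^d$, and $d$ is prime to $q$. Hence $b$ is a norm, and we may rescale $\tau$ so that $b=1$.

The simple factor of $F[G]$ attached to $\chi$ is generated by $\mathrm M_q(LF)$ and $c$. The element $u=A^{-1}c$ commutes with $\mathrm M_q(\Q)$, acts on $LF$ by $\sigma$, and satisfies $u^d=\mu(c^d)$. This factor is therefore a matrix algebra over the cyclic algebra $(LF/F,\sigma,\zeta_m)$, where $\zeta_m=\mu(c^d)$.

This algebra splits at the finite places not above $p$, where $LF/F$ is unramified. Above $p$ the extension is totally and tamely ramified of degree $d$, with residue field $\F_{p^f}$. The local index is then the order of $\zeta_m$ in $\F_{p^f}^\times$ modulo $d$-th powers, which is $d/\gcd(d,(p^f-1)/m)$. The field $F$ has real places exactly when $m\leq 2$ and $d$ is even, and the algebra splits at them exactly when $m=1$. This gives $(ii)$.

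Let $p=2$, and let $\HH$ be the quaternion algebra over $\Q$ ramified at $2$ and $\infty$. The simple factor $\mathcal A$ of $\Q[E]$ attached to $\theta$ has center $\Q$. It is Brauer equivalent to $\HH^{\otimes k}$, since the Arf invariant of $W$ is $k$ modulo $2$. By uniqueness and Galois descent $\hat\theta(c)\in\mathcal A$, so the simple factor attached to $\chi$ is $\mathcal A\otimes\Q(\zeta_m)$. For odd $m$, the field $\Q(\zeta_m)$ splits $\HH$ if and only if $f$ is even. This gives $(iii)$.
\end{proof}

\subsubsection{}
A \emph{marked group} is a ramification group $S=P_S\rtimes\langle c_S\rangle$, given together with the element $c_S$ and a faithful representation $U_S$.

Let $R$ be a non-trivial cyclic, dihedral, semi-dihedral or generalized quaternion $2$-group with cyclic center. Its faithful irreducible characters form a single Galois orbit. We denote their sum by $U_R$. It has dimension $|R|/2$ if $R$ is cyclic and $|R|/4$ otherwise.

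\begin{defin}\label{def:block}
The \emph{blocks} are the following marked groups $B$. Each has a \emph{toric weight} $t(B)$ and an \emph{abelian weight} $a(B)$.
\begin{itemize}
\item[$(i)$] \emph{Cyclic blocks.} For $m$ prime to $p$, we take $B=\langle c_B\rangle=C_m$, and $U_B$ is the sum of its faithful characters. We set $t(B)=\varphi(m)$ and $a(B)=\max(1,\varphi(m)/2)$.
\item[$(ii)$] \emph{Heisenberg blocks.} For a Heisenberg datum and an integer $m$ prime to $p$, we take $B=E\rtimes\langle c_B\rangle$ with $c_B$ of order $\lcm(dm,\ord\gamma_1,\dots,\ord\gamma_k)$. We take $U_B=[\chi]$, where $\chi=\chi(\psi,\mu)$ and $\mu$ has order $m$. With $s$ the Schur index given by Proposition~\ref{prop:block}, we set
\[
t(B)=s\,q(p-1)\varphi(m),\qquad
a(B)=\begin{cases} q(p-1)\varphi(m)&\text{if $\chi$ is orthogonal,}\\ q(p-1)\varphi(m)/2&\text{otherwise.}\end{cases}
\]
\item[$(iii)$] \emph{Exceptional blocks.} Let $p=2$, let $B_0$ be a Heisenberg block with $m\geq 3$, and let $R$ be a dihedral or generalized quaternion $2$-group of order at least $16$. We take the central product $B=B_0\circ R$ over $Z$, with $c_B=c_{B_0}$ and $U_B=U_{B_0}\otimes U_R$. We set $t(B)=2a(B)=q\varphi(m)|R|/4$.
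\end{itemize}
\end{defin}

In each case $U_B=[\chi]$ for an irreducible character $\chi$ of $B$. We write $V_B=s(\chi)U_B$ for the corresponding simple representation. It has dimension $t(B)$ for the toric type and $2a(B)$ for the polarized type. To see this in case $(iii)$, note that the simple algebra of $\chi$ is split or equivalent to $\HH\otimes\Q(\chi)$. The field $\Q(\chi)$ is totally imaginary and contains $\sqrt2$, so it splits $\HH$.

\subsection{Towers and standard groups}

\subsubsection{}\label{par:operations}
We use two operations on a marked group $S=P\rtimes\langle c\rangle$ with representation $U$. Let $n$ be the order of $c$.

Let $\alpha\in\overline{\F}_p^\times$ and let $M$ be the additive group of the field $\F_p(\alpha)$. The marked group $\WW_\alpha(S)$ acts on $\bigoplus_{x\in M}U$. Its $p$-part is the wreath product $P\wr M=P^M\rtimes M$, of order $|P|^{|M|}|M|$. Its marked element sends the summand of index $x$ to the summand of index $\alpha x$ by the map $c$. This element has order $\lcm(n,\ord\alpha)$.

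Let $e\geq1$ be prime to $p$. The marked group $\TT_e(S)$ acts on $U^e$. Its $p$-part is $P^e$. Its marked element is
\[
(u_0,\dots,u_{e-1})\longmapsto(cu_{e-1},u_0,\dots,u_{e-2}),
\]
which has order $en$.

\begin{defin}
A \emph{tower} is a cyclic block, or a marked group
\[
S=\TT_e\WW_{\alpha_r}\cdots\WW_{\alpha_1}(B),\qquad r\geq0,
\]
where $B$ is a Heisenberg or exceptional block. In the second case the weights $t(S)$ and $a(S)$ are those of $B$ multiplied by $e\prod_i|\F_p(\alpha_i)|$.

A \emph{standard group of weight $(t,a)$} is a group
\[
S_1*\dots*S_h=(P_{S_1}\times\dots\times P_{S_h})\rtimes\langle(c_{S_1},\dots,c_{S_h})\rangle,
\]
where the $S_j$ are towers and, for some $0\leq h_0\leq h$,
\[
t=\sum_{j\leq h_0}t(S_j),\qquad a=\sum_{j>h_0}a(S_j).
\]
\end{defin}

For a tower $S$ on a block $B$, let $V_S$ be the representation obtained by performing the same operations on $V_B$ in place of $U_B$. It is a multiple of $U_S$, so it is faithful. It is admissible, because it is the restriction of the representation $V_B^b$ of $B\wr\mathfrak S_b$, where $b=e\prod_i|\F_p(\alpha_i)|$. Its dimension is $t(S)$ or $2a(S)$ according to the type.

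\section{Rational representations of ramification groups}\label{sec:structure}

In this section we fix a ramification group $G=P\rtimes\langle c\rangle$ and one of the two types. Our goal is the following result.

\begin{theo}\label{theo:structure}
Let $V$ be a simple representation of $G$. There are a tower $S$ and a homomorphism $G\to S$ sending $c$ to $c_S$ such that $V$ is the pull-back of $V_S$. For the polarized type, the block of $S$ can be chosen not to be exceptional.
\end{theo}

We say that $V$ is \emph{primitive} if it is not induced from an admissible representation of a proper subgroup. We show that primitive representations come from blocks, and then that induction leads to towers.

\subsection{Primitive representations}

\subsubsection{}
We need two lemmas.

\begin{lem}\label{lem:cyclic}
If $G$ has a faithful primitive simple representation $V$, then every abelian normal subgroup of $G$ is cyclic.
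\end{lem}

\begin{proof}
Let $J$ be such a subgroup. Write $V=\bigoplus V_O$, where $O$ runs over the Galois orbits of the characters of $J$ that occur in $V$. As $V$ is simple, Clifford's theorem shows that $G$ permutes the $V_O$ transitively. Thus $V$ is induced from the representation $V_O$ of the stabilizer of $O$.

The projector onto $V_O$ is an idempotent of $\Q[J]$, fixed by the involution $x\mapsto x^{-1}$. It follows that $V_O$ has rational character, that it is defined over $\Q$ if $V$ is, and that it is non-degenerate for any invariant non-degenerate form on $V$. So $V_O$ is admissible, and $V=V_O$ by primitivity. The characters in $O$ all have the same kernel, which must be trivial.
\end{proof}

\begin{lem}\label{lem:anisotropic}
Let $E$ be a group of order $p$ or an extraspecial $p$-group, of exponent $p$ if $p$ is odd, with center $Z$. Let $c$ be an automorphism of $E$ of order prime to $p$. Assume that every $c$-stable abelian subgroup containing $Z$ is cyclic. Then $(E,c)$ comes from a Heisenberg datum.
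\end{lem}

\begin{proof}
Let $\lambda$ be the scalar by which $c$ acts on $Z$, and let $W=E/Z$. By paragraph~\ref{par:datum} it is enough to identify $W$, with its form and the action of $c$.

If $p=2$, we have an orthogonal decomposition $W=W^c\oplus[W,c]$. A non-zero singular vector of $W^c$ would give a $c$-stable Klein four-group. Hence $W^c$ is zero or is the anisotropic plane, which corresponds to the pair $(q_i,\gamma_i)=(2,1)$. So for $p=2$ we may assume that $W^c=0$.

Let $W_1$ be an irreducible submodule of $W$. The commutator form is zero or non-degenerate on $W_1$. If it were zero, the inverse image of $W_1$ in $E$ would be cyclic. For odd $p$ this contradicts the exponent, and for $p=2$ it would give $W_1\subset W^c$. Thus $W$ is an orthogonal sum of non-degenerate irreducible modules.

Identify such a module with a field $F=\F_p(\gamma)$ on which $c$ acts by $\gamma$. Adjunction is an automorphism $x\mapsto\bar x$ of $F$ of order at most $2$, with $\gamma\bar\gamma=\lambda$. The form is $\Tr_{F/\F_p}(\varepsilon x\bar y)$ for some $\varepsilon\neq0$. Adjunction is not trivial, since the form is alternating and the squares generate $F$ additively. So $F=\F_{q_1^2}$ and $\bar x=x^{q_1}$, which gives $\gamma^{q_1+1}=\lambda$ and $\bar\varepsilon=-\varepsilon$. The norm to $\F_{q_1}$ is surjective, so by changing the identification we can give $\varepsilon$ the chosen value, or the value $1$ if $p=2$. In the latter case the squaring map and $\Tr_{\F_{q_1}/\F_2}(x^{q_1+1})$ have the same polar form. Their difference is a $c$-invariant linear form, hence zero.
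\end{proof}

\subsubsection{}
We can now treat the primitive case.

\begin{prop}\label{prop:primitive}
Theorem~\ref{theo:structure} holds for primitive $V$, with $S$ a block.
\end{prop}

\begin{proof}
Write $V=s(\chi)[\chi]$. We may replace $G$ by its image and assume that $V$ is faithful. If $P=1$, then $G$ is a cyclic block. Assume $P\neq1$. By Lemma~\ref{lem:cyclic}, the abelian normal subgroups of $G$ are cyclic.

\medskip
\emph{The case of odd $p$.} The characteristic abelian subgroups of $P$ are cyclic. By P.~Hall's theorem \cite[Theorem~5.4.9]{Go80}, $P$ is the central product of a cyclic group and a group which is trivial or extraspecial. In particular $[P,P]$ is central of order at most $p$, and $x\mapsto x^p$ is a homomorphism. Let $E$ be its kernel. The center $Z$ of $E$ is normal in $G$, so it has order $p$, and it contains $[P,P]$. Thus $E$ is extraspecial or equal to $Z$.

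The group $P$ acts trivially on $Z$ and on $E/Z$, so it acts on $E$ by inner automorphisms. Hence $P=ER$, where $R$ is the centralizer of $E$ in $P$. The only subgroup of order $p$ of $R$ is $Z$, so $R$ is cyclic, say of order $p^j$. The $c$-stable subgroups of $E$ containing $Z$ are normal in $G$, so Lemma~\ref{lem:anisotropic} applies to $(E,c)$. The group $C_0=\langle c^d\rangle$ has order prime to $p$ and centralizes $Z$, so it centralizes $R$.

By Clifford theory,
\[
\chi=\Ind_{PC_0}^G(\tilde\psi\otimes\hat\theta_\psi\otimes\mu),
\]
where $\tilde\psi$ is a faithful character of $R$ with restriction $\psi$ to $Z$. The restriction of $\chi$ to $G_1=E\rtimes\langle c\rangle$ is the irreducible character $\chi_1=\chi(\psi,\mu)$. If $\mu$ has order $m$, then $\chi$ has $\varphi(p^j)\varphi(m)/d$ conjugates. This is $p^{j-1}=[G:G_1]$ times the number of conjugates of $\chi_1$. Frobenius reciprocity and a comparison of dimensions give
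\[
[\chi]=\Ind_{G_1}^G[\chi_1].
\]
Since $\chi$ restricts irreducibly, its simple algebra is obtained from that of $\chi_1$ by extending scalars to $\Q(\chi)$. This extension has degree $p^{j-1}$, which is odd and prime to the Schur index of $\chi_1$ by Proposition~\ref{prop:block}. It changes neither the Schur index nor the indicator. Thus $s(\chi)=s(\chi_1)$, and $V$ is induced from the admissible representation $s(\chi_1)[\chi_1]$. By primitivity $G=G_1$, and $G$ is a Heisenberg block.

\medskip
\emph{The case $p=2$: the group.} Assume first that $[P,c]\neq1$ and put $E=[P,c]$. This group is normal in $G$ and $[E,c]=E$. Its characteristic abelian subgroups are cyclic $2$-groups, so they are centralized by $c$. For a coprime action these two properties imply that $E$ is special and that its center $Z$ is the centralizer of $c$ in $E$, see \cite[(24.7)]{As00}. As $Z$ is cyclic, $E$ is extraspecial, and $c$ has no non-zero fixed vector in $W=E/Z$.

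The radical of a $G$-submodule of $W$ has an abelian inverse image in $E$, which is normal in $G$. This inverse image is cyclic, hence centralized by $c$, so the radical is zero. In particular $W^P$ has a $P$-stable complement. This complement has no non-zero vector fixed by the $2$-group $P$, so it is zero. Thus $P$ acts trivially on $W$.

If $[P,c]=1$, let $E=Z$ be the subgroup of order $2$ of the cyclic center of $P$.

In both cases Lemma~\ref{lem:anisotropic} applies to $(E,c)$, and $P=ER$ with $R$ the centralizer of $E$ in $P$. We have $[R,c]\subset R\cap E=Z$, so $c$ centralizes $R$, its order being odd. The abelian normal subgroups of $R$ are then normal in $G$, hence cyclic. By \cite[Theorem~5.4.10]{Go80}, $R$ is cyclic, generalized quaternion, or dihedral or semi-dihedral of order at least $16$. We obtain
\[
G=(E\rtimes\langle c\rangle)\circ R,\qquad [\chi]=U_B\otimes U_R
\]
for a Heisenberg block $B$. Here we used that the Galois group acts independently on the roots of unity of odd order and on those of $2$-power order.

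\medskip
\emph{The case $p=2$: the representation.} Let $B^+=B\circ Q_8$ be the block obtained by adding the pair $(2,1)$ to the datum of $B$. Consider the following choices of a subgroup $R_1\supset Z$ of $R$, a representation $\nu$ of $R_1$, and a block $B'$.
\begin{itemize}
\item[(a)] If $R$ is not quaternion, take $R_1=Z$ when $R$ is cyclic, and a Klein four-group otherwise. Let $\nu\colon R_1\to\{\pm1\}$ be non-trivial on $Z$, and let $B'=B$.
\item[(b)] If $R$ is neither dihedral nor of order $2$, take $R_1\simeq C_4$ when $R$ is cyclic, and $R_1\simeq Q_8$ otherwise. Let $\nu$ be the representation $R_1\subset Q_8\subset\SL_2(\C)$, and let $B'=B^+$.
\end{itemize}
In each case $\Ind_{R_1}^R\nu$ has rational character, has only faithful constituents, and has the dimension of $U_R$. So it is $U_R$. Therefore $[\chi]$ is induced from the representation $U_B\otimes\nu$ of $G_1=(E\rtimes\langle c\rangle)\circ R_1$. This representation is the pull-back of $U_{B'}$ by a homomorphism $G_1\to B'$ sending $c$ to $c_{B'}$.

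Write $V_{B'}=s'U_{B'}$. Induction preserves admissibility, so $s(\chi)\leq s'\leq2$. If $s(\chi)=s'$, primitivity gives $G=G_1$ and we are done with $S=B'$. We now go through the possibilities for $R$, using Proposition~\ref{prop:block}~$(iii)$.
\begin{itemize}
\item If $R$ is $C_2$ or $Q_8$, then $G=B'$ and $s(\chi)=s'$.
\item If $R$ is semi-dihedral, or cyclic of order at least $4$, both choices are available. The values of $k$ for $B$ and $B^+$ have opposite parities, so one of the choices has $s'=1$.
\item Let $R$ be dihedral or quaternion of order at least $16$, and $m=1$. Then $\chi$ and $U_{B'}$ are both orthogonal or both symplectic. For the polarized type this gives $s(\chi)=s'$. For the toric type, $s'=2$ only if they are symplectic, and then $s(\chi)=2$ as well.
\item Let $R$ be dihedral or quaternion of order at least $16$, and $m\geq3$. For the polarized type $s'=1$. For the toric type, $G$ itself is an exceptional block and $V=V_G$.
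\end{itemize}
This covers all cases.
\end{proof}

\subsection{Induced representations}

\subsubsection{}
An induced representation always lands in a wreath product with a symmetric group. To stay among ramification groups, we choose coset representatives compatibly with $c$.

\begin{lem}\label{lem:induction}
Let $e$ divide the order of $c$, let $P_1\subset P$ be a subgroup normalized by $c^e$, and put $H=P_1\rtimes\langle c^e\rangle$. Let $V_1$ be the pull-back of $V_B$ by a homomorphism from $H$ to a block $B$ which sends $c^e$ to $c_B$. Then there are $\alpha_1,\dots,\alpha_r$ such that $G$ acts on $\Ind_H^GV_1$ through $\TT_e\WW_{\alpha_r}\cdots\WW_{\alpha_1}(B)$, with $c$ acting as the marked element.
\end{lem}

\begin{proof}
Put $c_1=c^e$. Choose a maximal chain $P_1\subsetneq P_2\subsetneq\dots\subsetneq P_{r+1}=P$ of $c_1$-stable subgroups. The normalizer of $P_i$ in $P_{i+1}$ is $c_1$-stable and larger than $P_i$, so $P_i$ is normal in $P_{i+1}$. The quotient $M_i$ has no proper non-trivial $c_1$-stable subgroup. It is thus an irreducible $\F_p[c_1]$-module, which we identify with $\F_p(\alpha_i)$, with $c_1$ acting by $\alpha_i$.

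Let $x\in M_i$. The stabilizer of $x$ in $\langle c_1\rangle$ has order prime to $p$, so it fixes some lift of $x$ to $P_{i+1}$, since fixed points lift under coprime action. Choosing such a lift for one element in each orbit, we get a section $x\mapsto\tilde x$ such that
\[
c_1\tilde xc_1^{-1}=\widetilde{\alpha_ix}.
\]
Let $V_i$ be the representation of $P_i\rtimes\langle c_1\rangle$ induced from $V_1$. Then $V_{i+1}=\bigoplus_{x\in M_i}\tilde xV_i$. The group $P_{i+1}$ acts on this sum through $P_i\wr M_i$, and $c_1$ sends $\tilde xv$ to $\widetilde{\alpha_ix}\,c_1v$. This is the operation $\WW_{\alpha_i}$. By induction on $i$, the group $P\rtimes\langle c_1\rangle$ acts on $V_{r+1}$ through $\WW_{\alpha_r}\cdots\WW_{\alpha_1}(B)$, with $c_1$ acting as the marked element.

Finally, $\Ind_H^GV_1=\bigoplus_{j=0}^{e-1}c^jV_{r+1}$. The normal subgroup $P$ preserves each summand, and $c$ shifts the summands, returning to the first one by $c_1$. This is the operation $\TT_e$.
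\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:structure}]
If $P$ acts trivially on $V$, we take for $S$ the image of $G$, which is a cyclic block. Otherwise $V^P=0$, as $V$ is simple. Choose a minimal subgroup $H$ such that $V$ is induced from an admissible representation $V_1$ of $H$. Then $V_1$ is simple and primitive. Every subgroup of $G$ of order prime to $p$ is conjugate to a subgroup of $\langle c\rangle$. After conjugation we may thus assume that $H=P_1\rtimes\langle c^e\rangle$, with $e$ dividing the order of $c$.

By Proposition~\ref{prop:primitive}, $V_1$ comes from a block $B$. This block is not a cyclic block, since otherwise $P_1$ would act trivially on $V_1$ and $V^P$ would be non-zero. Lemma~\ref{lem:induction} gives the tower.
\end{proof}

\section{The finite monodromy groups}\label{sec:monodromy}

We now deduce the list, and use it to find the largest finite monodromy group in each dimension.

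\subsection{The list}

\begin{theo}\label{theo:list}
Let $G$ be a finite group and $t,a\geq0$. The following are equivalent.
\begin{itemize}
\item[$(i)$] The group $G$ is the finite monodromy group, at a place of residue characteristic $p$, of an abelian variety over a number field whose semi-stable reduction has toric rank $t$ and abelian rank $a$.
\item[$(ii)$] The group $G$ is $(p,t,a)$-inertial.
\item[$(iii)$] The group $G$ embeds in a standard group of weight $(t,a)$.
\end{itemize}
Furthermore, the finite monodromy groups in dimension $g$ and residue characteristic $p$ are exactly the subgroups of the standard groups of weight $(0,g)$ with no exceptional block.
\end{theo}

\begin{proof}
The equivalence of $(i)$ and $(ii)$ is Theorem~\ref{theo:SZP}.

Assume $(iii)$, with $G\subset S_1*\dots*S_h$. A subgroup of a ramification group is a ramification group. Take the sum of the toric representations $V_{S_j}$ for $j\leq h_0$, and the sum of the polarized representations $V_{S_j}$ for $j>h_0$. Lemma~\ref{lem:inertial} gives $(ii)$.

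Assume $(ii)$ and write $G=P\rtimes\langle c\rangle$. Decompose the two representations of Lemma~\ref{lem:inertial} into simple ones, and apply Theorem~\ref{theo:structure} to each, always with the same element $c$. We get homomorphisms $G\to S_j$ whose product is injective. This product sends $P$ into $\prod P_{S_j}$ and $c$ to $(c_{S_j})_j$, so its image lies in $S_1*\dots*S_h$. The weights are read from the dimensions.

For the last statement, if $V$ is toric then $V\oplus V\simeq V\oplus V^\vee$ is polarized. So a $(p,t,a)$-inertial group is $(p,0,t+a)$-inertial, and exceptional blocks are not needed for the polarized type.
\end{proof}

\subsection{The largest finite monodromy group}

\subsubsection{}
We will use a standard estimate. If a matrix of size $2g$ has finite order $n$ and rational characteristic polynomial, then $\sum\varphi(r)\leq2g$, where $r$ runs over the prime powers other than $2$ that exactly divide $n$. An odd prime power $r$ satisfies $r\leq3^{\varphi(r)/2}$, and $r\leq5^{\varphi(r)/4}$ if it is prime to $3$. Powers of $2$ satisfy both bounds up to a factor $2$. Therefore
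\begin{equation}\label{eq:cyclic}
n\leq2\cdot3^g,\qquad n\leq3^g\ \text{ if $n$ is odd},\qquad n\leq2\cdot5^{g/2}\ \text{ if }3\nmid n .
\end{equation}

Let $p=2$, and let $S$ be a tower whose block is not exceptional. Write $a=a(S)$, let $n$ be the order of $c_S$, and put
\[
\delta=4a-\log_2|P_S|,\qquad n'=n/\gcd(n,3),\qquad \rho(S)=n'\,2^{w(a)-\delta}.
\]

\begin{lem}\label{lem:rho}
We have $\rho(S)\leq1$, except in the two following cases:
\begin{itemize}
\item[(I)] $a=3\cdot2^i$ for some $i\geq 0$, $\delta=3$ and $n=9$, where $\rho(S)=3/2$;
\item[(II)] $a=2$, $\delta=3$ and $n=5$, where $\rho(S)=5/4$.
\end{itemize}
In particular, $\delta\geq w(a)\geq1$ in all cases.
\end{lem}

\begin{proof}
For a cyclic block, \eqref{eq:cyclic} gives $\rho\leq3^a2^a/16^a<1$. For a Heisenberg block we have $|P_S|=2q^2$ and $n\leq m\prod(q_i+1)\leq mq^2$.

If $m\geq3$, put $b=\varphi(m)/2$. Then $a=qb$, $w(a)\leq b$ and $m\leq3^b$, so
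\[
\rho\leq2q^4(6/16^q)^b\leq12q^4/16^q\leq1 .
\]
If $m=1$, then $a$ is $q/2$ or $q$, so $\rho\leq4q^4/4^q$. This is at most $1$ for $q\geq8$. If $q\leq4$ and no $q_i$ equals $4$, then $n'=1$, $w(a)=1$ and $\delta\geq1$, so $\rho\leq1$. The remaining block, with $k=1$ and $q=4$, is in case (II).

Now apply $\WW_\alpha$, with $|\F_2(\alpha)|=2^j$, and use the formulas of paragraph~\ref{par:operations}. The number $w(a)$ is unchanged, and $\delta$ increases by
\[
(2^j-1)\delta-j=(2^j-1-j)+(2^j-1)(\delta-1).
\]
The number $n'$ is unchanged if $j\leq2$. If $j\geq3$ it is multiplied by at most $2^j-1\leq2^{2^j-1-j}$. So $\rho$ does not increase, and in case (II) it is divided by at least $4$.

Finally apply $\TT_e$, with $e\geq3$ odd. Then $\delta$ becomes $e\delta$, and $n'$ is multiplied by at most $e$. Since $w(ea)\leq w(e)w(a)$ and $w(a)\leq\delta$, the number $\rho$ is multiplied by at most
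\[
e\,2^{-(e-w(e))\delta}.
\]
This factor is at most $3/4$ unless $e=3$ and $\delta=1$, and $\frac34\cdot\frac54<1$. If $e=3$ and $\delta=1$, the inequality $\rho\leq1$ before the operation forces $a$ to be a power of $2$ and $n$ to be $1$ or $3$. After the operation we have $\rho=1/2$ or we are in case (I).
\end{proof}

\begin{theo}\label{theo:bound}
The finite monodromy group $G$ of an abelian variety of dimension $g\geq1$ has order at most $N(g)$. The inequality is strict if the residue characteristic is not $2$. Equality holds for some abelian variety over a number field.
\end{theo}

\begin{proof}
Assume first that the residue characteristic $p$ is odd or $0$. The group $G$ has a faithful representation of dimension $2g$ with rational character. If $p=0$ it is cyclic. Otherwise, by the Minkowski--Schur bound \cite{Se07}, its $p$-part has order $p^v$ with
\[
v\leq\sum_{i\geq0}\left\lfloor\frac{2g}{p^i(p-1)}\right\rfloor<\frac{2gp}{(p-1)^2}.
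\]
For $p=0$ or $p\geq5$, \eqref{eq:cyclic} gives $|G|\leq2\cdot3^g\cdot5^{5g/8}\leq2\cdot9^g$. For $p=3$ it gives $|G|\leq2\cdot5^{g/2}\cdot3^{(3g-1)/2}$. Since $2^{w(g)}\leq g+1$, we get in all these cases
\[
|G|\leq\tfrac32\cdot12^g<\frac{3\cdot16^g}{g+1}\leq N(g).
\]

Let $p=2$. By Theorem~\ref{theo:list} we may assume that $G=S_1*\dots*S_h$ is standard of weight $(0,g)$, with no exceptional block. With the notation above for each $S_j$,
\[
|G|=2^{4g-\sum\delta_j}\lcm(n_j)\leq3\cdot2^{4g-\sum\delta_j}\lcm(n'_j).
\]
Let $x$ be $1$ if some $S_j$ is in case (I) and $0$ otherwise, and define $y$ likewise for case (II). A second tower in the same case adds nothing to the least common multiple. So Lemma~\ref{lem:rho} gives
\[
|G|\leq3\,(3/2)^x(5/4)^y\,2^{4g-\sum w(a_j)}.
\]
If $\sum w(a_j)>w(g)$, this is at most $\frac{45}{16}2^{4g-w(g)}<N(g)$. Otherwise the $a_j$ add up to $g$ without carry, so their non-zero binary digits partition those of $g$. A tower in case (I) uses two adjacent digits, and a tower in case (II) uses the digit of value $2$. Hence $3(3/2)^x(5/4)^y\leq\kappa(g)$, unless $g=2$ and $y=1$. In that case $|G|=160<N(2)$.

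It remains to reach the bound. The Heisenberg block with $k=m=1$, $q=2$ and $\gamma_1$ of order $3$ is $\SL_2(\F_3)$. Let $\Sigma_i$ be the tower obtained from it by applying $\WW_1$ exactly $i$ times. It has $a=2^i$, $\delta=1$ and $n=3$. Start with one tower $\Sigma_i$ for each power $2^i$ in the binary expansion of $g$, and make the following changes.
\begin{itemize}
\item If $\kappa(g)$ is $15/4$ or $45/8$, replace $\Sigma_1$ by the block of case (II).
\item If $\kappa(g)$ is $9/2$ or $45/8$, replace one remaining pair $\Sigma_i,\Sigma_{i+1}$ by $\TT_3(\Sigma_i)$.
\end{itemize}
The first change adds $2$ to $\sum\delta_j$ and multiplies $\lcm(n_j)$ by $5$. The second adds $1$ and multiplies it by $3$. We obtain a standard group of weight $(0,g)$ and order $N(g)$, and Theorem~\ref{theo:list} realizes it.
\end{proof}

\subsubsection{}
A smooth projective curve of genus $g\geq2$ has stable reduction if and only if its Jacobian is semi-stable \cite{DM69}. So $N(g)$ also bounds the degree needed in the stable reduction theorem. The extremal groups act on stable curves, and a smoothing argument shows that the bound remains optimal. Smoothing is used for a similar purpose by Konstantinou \cite{Ko26}.

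\begin{prop}\label{prop:curves}
For every $g\geq2$ there is a smooth projective curve of genus $g$ over $K=\overline{\F}_2((z))$ whose Jacobian has a finite monodromy group of order $N(g)$.
\end{prop}

\begin{proof}
Let $G$ be the group of order $N(g)$ constructed above. To each of its towers $S$ we attach a pointed nodal curve over $\overline{\F}_2$, of genus $a(S)$, on which $S$ acts fixing the marked point. The two blocks, of orders $24$ and $160$, act faithfully on the curves $y^2+y=x^3$ and $y^2+y=x^5$ pointed at infinity, see \cite{GV92}. For $\WW_1$ we attach two copies of the previous curve to $\mathbf P^1$ at $0$ and $1$, and exchange them by $x\mapsto x+1$. For $\TT_3$ we attach three copies at the cube roots of unity, and let the marked element act on $\mathbf P^1$ by a rotation of order $3$. In both cases the new marked point is $\infty$.

Attach the curves of the various towers to a last copy of $\mathbf P^1$, and contract the unstable components. We get a stable curve $Y$ of genus $g$. The group $G$ acts faithfully on $Y$, since it does so on the union of the components of positive genus.

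Choose a Galois extension $L/K$ with group $G$, which exists for any ramification group \cite{Ma68}. Let $H$ be the Hilbert scheme of tricanonically embedded stable curves of genus $g$ over $\overline{\F}_2$. It is smooth, and the smooth curves form a dense open subset \cite{DM69}. Through its action on $H^0(Y,\omega_Y^{\otimes3})$, the group $G$ acts on $H$ and fixes the point $[Y]$. The twist $H'=H_L/G$ by the diagonal action is a smooth $K$-variety, and $[Y]$ defines a point of $H'(K)$.

By the implicit function theorem, $H'(K)$ has points arbitrarily close to $[Y]$ which correspond to smooth curves. Such a point, if close enough, gives a stable curve over the ring of integers of $L$ with smooth generic fibre and special fibre $Y$. It carries a semilinear action of $G$ which extends the action on $Y$. The generic fibre descends to a curve $X$ over $K$. If $X$ has stable reduction over $L^J$ for a subgroup $J\subset G$, then $J$ acts trivially on $Y$ by uniqueness of the stable model, so $J=1$. The finite monodromy group is therefore $G$.
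\end{proof}

\subsubsection{}
We end with two examples. In the first, $C_3\rtimes C_4$, $C_3\rtimes C_8$, $C_5\rtimes C_8$ and $C_7\rtimes C_{12}$ are the semi-direct products in which the complement maps onto the automorphism group of $C_p$.

\begin{ex}[Abelian threefolds]\label{ex:three}
Put $\Gamma=\SL_2(\F_3)$ and $\Delta=C_3\rtimes C_4$. Let $B_{160}$ be the block of order $160$ met above. Let $B_{216}$ be the block with $p=q=3$, $\lambda=-1$ and $m=2$, which is the Heisenberg group of order $27$ extended by $C_8$. The finite monodromy groups in dimension $3$ and residue characteristic $p$ are exactly the ramification groups at $p$ which embed in one of the following groups.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
p=2&\Gamma\wr\mathfrak S_3,\quad B_{160}\times\Gamma,\quad C_{14}\\
p=3&\Delta\wr\mathfrak S_3,\quad (C_3\rtimes C_8)\times\Delta,\quad C_{10}\times\Delta,\quad B_{216},\quad C_{14}\\
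p=5&(C_5\rtimes C_8)\times C_4,\quad (C_5\rtimes C_8)\times C_6,\quad C_{14},\quad C_{18}\\
p=7&C_7\rtimes C_{12},\quad C_{18},\quad C_{20},\quad C_{24},\quad C_{30}\\
p\geq11&C_{14},\quad C_{18},\quad C_{20},\quad C_{24},\quad C_{30}
\end{array}
\]
Each group of the table has a faithful polarized representation of dimension $6$, so the condition is sufficient. For necessity we list the blocks of abelian weight at most $3$. The cyclic ones have $\varphi(m)\leq6$, and the Heisenberg ones have $q(p-1)\varphi(m)\leq6$.
\begin{itemize}
\item For $p=2$, the blocks of weight $1$ embed in $\Gamma$. Those of weight $2$ embed in $\Gamma^2$ or $B_{160}$. Those of weight $3$ embed in $C_{14}$ or in $C_{18}\subset\Gamma\wr\mathfrak S_3$.
\item For $p=3$, the blocks of weight $1$ embed in $\Delta$. Those of weight $2$ embed in $\Delta\wr\mathfrak S_2$, $C_3\rtimes C_8$ or $C_{10}$. Those of weight $3$ embed in $B_{216}$ or $C_{14}$.
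\item For $p=5$, the Heisenberg blocks have weight $2$ and embed in $C_5\rtimes C_8$. For $p=7$, they have weight $3$ and embed in $C_7\rtimes C_{12}$. For $p\geq11$ there are none.
\end{itemize}
A tower of weight $b\leq3$ which is not a block is built on a block $B$ of weight $1$, and it embeds in $B\wr\mathfrak S_b$. The table follows.
\end{ex}

\begin{ex}
For odd $p$, the dihedral group of order $2p$ is the Heisenberg block with $k=0$, $\lambda=-1$ and $m=1$. Both of its weights are $p-1$, and every faithful representation with rational character contains $U_B$. This group is therefore $(p,t,a)$-inertial if and only if $t\geq p-1$ or $a\geq p-1$. For $p=13$ this corrects the numerical values in the last example of \cite{Ph25}.
\end{ex}

\begin{thebibliography}{SGA7}

\bibitem[Am55]{Am55} S.~A. Amitsur, \emph{Finite subgroups of division rings}, Trans. Amer. Math. Soc. \textbf{80} (1955).

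\bibitem[As00]{As00} M. Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem[CM13]{CM13} P. Chrétien and M. Matignon, \emph{Maximal wild monodromy in unequal characteristic}, J. Number Theory \textbf{133} (2013).

\bibitem[DM69]{DM69} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IHÉS \textbf{36} (1969).

\bibitem[Fo71]{Fo71} J.-M. Fontaine, \emph{Sur la décomposition des algèbres de groupes}, Ann. Sci. École Norm. Sup. (4) \textbf{4} (1971).

\bibitem[Fo87]{Fo87} C.~E. Ford, \emph{Characters of $p$-groups}, Proc. Amer. Math. Soc. \textbf{101} (1987).

\bibitem[GV92]{GV92} G. van der Geer and M. van der Vlugt, \emph{Reed--Muller codes and supersingular curves I}, Compositio Math. \textbf{84} (1992).

\bibitem[Go80]{Go80} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem[Is76]{Is76} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

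\bibitem[Ko77]{Ko77} H. Koch, \emph{Classification of the primitive representations of the Galois group of local fields}, Invent. Math. \textbf{40} (1977).

\bibitem[Ko26]{Ko26} A. Konstantinou, \emph{Curves with absolutely irreducible Tate modules over $p$-adic fields}, arXiv:2611.09393.

\bibitem[LM06]{LM06} C. Lehr and M. Matignon, \emph{Wild monodromy and automorphisms of curves}, Duke Math. J. \textbf{135} (2006).

\bibitem[Ma68]{Ma68} E. Maus, \emph{Die gruppentheoretische Struktur der Verzweigungsgruppenreihen}, J. Reine Angew. Math. \textbf{230} (1968).

\bibitem[Ph21]{Ph21} S. Philip, \emph{On the degree of semi-stable reduction}, arXiv:2107.13613.

\bibitem[Ph25]{Ph25} S. Philip, \emph{The $(p,t,a)$-inertial groups as finite monodromy groups}, arXiv preprint, March 2025.

\bibitem[Ri60]{Ri60} J.~F. Rigby, \emph{Primitive linear groups containing a normal nilpotent subgroup larger than the centre of the group}, J. London Math. Soc. \textbf{35} (1960).

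\bibitem[Ro58]{Ro58} P. Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. \textbf{9} (1958).

\bibitem[Se60]{Se60} J.-P. Serre, \emph{Sur la rationalité des représentations d'Artin}, Ann. of Math. \textbf{72} (1960).

\bibitem[Se72]{Se72} J.-P. Serre, \emph{Propriétés galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem[Se07]{Se07} J.-P. Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$}, in Group representation theory, EPFL Press, 2007.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en géométrie algébrique I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[SZ98]{SZ98} A. Silverberg and Yu.~G. Zarhin, \emph{Subgroups of inertia groups arising from abelian varieties}, J. Algebra \textbf{209} (1998).

\bibitem[SZ05]{SZ05} A. Silverberg and Yu.~G. Zarhin, \emph{Inertia groups and abelian surfaces}, J. Number Theory \textbf{110} (2005).

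\end{thebibliography}

\end{document}
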